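# Constant Throughput without Collision Detection: Optimal Sending and Subpolynomial Listening

Claude

*Autonomous unpublished manuscript*

## Abstract

Bender, Kopelowitz, Kuszmaul, and Pettie showed that $n$ adversarially arriving players can achieve constant throughput on a channel without collision detection. Their players broadcast $O(\log^2 n)$ times on average and listen in every slot. We obtain the same throughput guarantee with $O(\log\log n)$ broadcasts on average, and prove that this is optimal. Each player accesses the channel only $O(n^\varepsilon)$ times. With other parameters, the protocol uses $O(\sqrt{\log n})$ broadcasts on average and $2^{O(\sqrt{\log n})}$ accesses per player. Polylogarithmically many accesses, which suffice with collision detection, do not suffice here: even $2^{(\log n)^{0.38}}$ per player are too few.

## 1 Introduction

A device on a shared channel spends energy whenever it broadcasts or listens. We study how much of each is needed to use the channel at a constant rate when collisions sound the same as silence.

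**The channel and the adversary.** We use the model of Bender, Kopelowitz, Kuszmaul, and Pettie [1], and also account for listening. Players run the same randomized protocol, with no identifiers, global clock, or knowledge of their number. In each slot a player broadcasts, listens, or sleeps. The first two actions are *accesses*. A slot with exactly one broadcaster is a *success*, and that player leaves at once. An access reveals only whether the slot was a success.

An adaptive adversary chooses the arrivals. It sees all past broadcasts, so it is at least as strong as the adversary of [1]. It does not see private coins or who is listening.

**Metrics.** A slot is *active* if some player is present. A protocol has *constant throughput* if $n$ arrivals cause $O(n)$ active slots. As in [1], we count broadcasts on average over the players. For an infinite stream, our upper bounds apply to every prefix with $n$ arrivals.

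**Existing protocols.** The protocol of [1] has constant throughput with high probability and makes $O(\log^2 n)$ broadcasts on average. De Marco, Kowalski, and Stachowiak [7] obtain $O(\log n)$ broadcasts for every player, in a model that allows control bits and lets players stay after succeeding (see also [8] and the discussion in [2]). Xie and Zheng [12] reduce listening for the restricted class of semi-batch arrivals.

With collision detection, $O(1)$ expected broadcasts suffice [5]. So do polylogarithmically many accesses [2], or far fewer if packets carry messages [3].

**Our results.** Theorems 6 and 7 give protocols with constant throughput, with high probability, and the following costs.

| Protocol | Average broadcasts | Accesses by each player |
|---|---|---|
| [1] | $O(\log^2 n)$ | every slot |
| This paper, $\alpha=0$ | $O(\log\log n)$ | $O(n^\varepsilon)$, for any fixed $\varepsilon>0$ |
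| This paper, $0<\alpha\le 1/2$ | $O(\log^\alpha n)$ | $2^{O(\log^{1-\alpha}n)}$ |

Theorem 9 shows that constant throughput requires $\Omega(\log\log n)$ broadcasts on average, even with free listening and an oblivious adversary. This determines the average sending cost.

Theorem 10 rules out $2^{(\log n)^{0.38}}$ accesses per player. Thus the infimum of the exponents $\eta$ for which $2^{O(\log^\eta n)}$ accesses suffice lies in $[0.38,0.5]$. We do not determine it.

**Additional related work.** Chen, Jiang, and Zheng [6] and Jiang and Zheng [9] extend [1] to jamming. The latter prove an $\Omega(\log\log n)$ bound on the maximum number of broadcasts in jamming-resistant protocols. Our lower bounds use no jamming.

We borrow the use of two interleaved channels from [1], doubling after a control success from [9], and multiplicative updates under sparse listening from [2]. Blocking the channel with fresh players and with random arrivals is a lower-bound technique of [8, 1, 4]. Entropy arguments for Poisson arrivals go back to Pippenger [11].

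**Paper outline.** Section 2 gives intuition, Section 3 defines the protocol, and Section 4 collects tools. Sections 5–7 prepare the throughput bound of Section 8. Section 9 bounds the energy, and Section 10 proves the lower bounds.

## 2 Technical Overview

The *contention* $\chi_t$ is the sum of the broadcast probabilities in slot $t$. Exponential backoff spends one broadcast each time a player's age doubles. We can afford only one per *generation*, during which the age may grow by a polynomial factor. We call this broadcast a *token*.

**Components of the protocol.** A player whose token collides cannot always wait for the next one. It therefore also holds *stakes*, which are extra broadcast probabilities used in sparse *test slots*. It doubles a stake after seeing many test successes. Such evidence is very unlikely when the stakes are large in total, so the doubling limits itself. A multiplier computed from recent gaps between successes turns any large total broadcast rate into successes.

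**Analysis overview.** We first show that few slots have large total rate. It remains to handle a player that stays for a long time on a lightly loaded channel. If it saw much evidence, its stakes would grow and it would leave. We prove that a shortage of evidence forces the channel to be almost silent. In that case its tokens are unlikely to collide.

## 3 Protocol Components

Logarithms are base two. Fix $\alpha\in[0,1/2]$ and an integer $c\ge1$. The failure probability will be $O(n^{-c})$. Set
$$a=12c+100,\qquad b=2a+20,\qquad C=10^6a,\qquad K_1=10C(2b+3).$$
Let $B\ge2K_1$ be a power of two, and let $K_2=12000+K_1B$. Choose $\gamma>0$ sufficiently small in terms of these constants, and then a sufficiently large power of two $T_0$.

### 3.1 Generations and Tokens

Let $f(x)=\gamma x$ if $\alpha=0$, and $f(x)=4x^{1-\alpha}$ otherwise. For $g\ge1$ define
$$\kappa_g=\lceil f(\log T_{g-1})\rceil,\qquad L_g=2^{\kappa_g},\qquad T_g=L_gT_{g-1}.$$
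Since $T_0$ is large,
$$\kappa_g+1\le\kappa_{g+1}\le(1+3\gamma)\kappa_g,\qquad \kappa_g\le2\gamma\log T_{g-1},\qquad \log T_g\le\kappa_g^2. \tag{1}$$
In particular $g\le\kappa_g$. Since $\gamma$ is small, every fixed power of $L_g$ used below is at most $T_{g-1}^{1/10}$.

A player has age $1$ in its arrival slot. It *starts* at age $T_0$ and does not broadcast earlier. It is in *generation* $g$ at ages in $[T_{g-1},T_g)$. On entering a generation it becomes *armed*, and it stays armed until it spends its token. Its *base rate* $\beta$ is $1/T_{g-1}$ while armed and $1/T_g$ otherwise.

### 3.2 The Multiplier

Regard slots $-1$ and $0$ as successes. Let $d_t$ be the distance from $t$ to the last success before $t$. Let $s$ be the last success before $t$ with $d_s$ odd, and put $y_t=t-s+d_s\ge2$. With $D_g=2^{16K_2g}$, a player in generation $g$ uses
$$\mu=\begin{cases}1&\text{if $d_t$ is odd or } d_t>D_g,\\ 1/\log y_t&\text{if $d_t$ is even and } y_t\le D_g,\\ 1/L_g&\text{otherwise.}\end{cases}$$
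At least one of any two consecutive slots has $d_t$ odd.

### 3.3 Test Slots and Stakes

Let $h_j$ be the largest power of $B$ that is at most $\kappa_j$. Indices with the same $h_j$ form an *era*. Put
$$k_j=Bh_j>\kappa_j,\quad S_j=2^{Ck_j},\quad V_j=8^jS_j\le S_j^2,\quad M_j=S_j^4,\quad P_j=T_j/L_j^b>M_j.$$

Fix an era with parameter $h$. An *origin* is slot $0$ or a success $o$ with $d_o\ge h$. Let $o(t)$ be the last origin strictly before $t$. Slot $t$ is a *test slot* of the era if $h$ divides $t-o(t)$. If $s$ is the last test success before $t$, put $x_t=t-o(s)$. If there is none, put $x_t=\infty$.

At ages in $[T_{j-1},T_{j+1})$ a player holds a *stake* $v_j$, initially $1/T_{j+1}$. Thus it holds at most two stakes at a time.

- Stake $j$ is *played* in those test slots of its era that have $x_t\le V_j$. A success in such a slot is a *$j$-certificate*.
- A slot has *$j$-evidence* if the preceding $M_j$ slots contain at least $S_j$ $j$-certificates.
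- Suppose a slot has $j$-evidence, $v_j<1/T_{j-1}$, and $v_j$ has been held unchanged for at least $P_j$ slots. Then, at the beginning of the slot, the player doubles $v_j$ with probability $1/P_j$.

A stake is *raised* if it has been doubled at least once.

### 3.4 The Main Protocol

A started player has *weight* $w$ and broadcast probability $p$ given by
$$w=\beta+\sum_{j\text{ held}}v_j/\kappa_j,\qquad p=\mu w+\sum_{j\text{ played}}v_j.$$
It uses a fresh uniform $U\in[0,1]$ for each slot, and broadcasts if $U<p$. It spends its generation-$g$ token in the first slot of that generation with $\mu=1$ and $U<1/T_{g-1}$. It necessarily broadcasts in that slot.

**Basic properties.**

1. At age $r$ in generation $g$, we have $p\ge1/(L_g^2r)$ and $\max(p,w)\le L_g^3/T_g\le\min(L_g^3/r,\,1/100)$.
2. The base rate never increases, and an unraised stake is at most $\beta$. Over at most $D_g$ slots ending in generation $g$, each stake doubles at most once, so a started player's weight at most doubles.
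3. A player's weight changes $O(\kappa_g)$ times in generation $g$. By Property 1, its total variation over all time is $O(1)$.
4. Origins are at least $h$ apart, so the distance between consecutive test slots lies in $[h,2h)$.
5. In generation $g$, the multiplier, the stakes played, and the presence of evidence are determined by the last $L_g^{O(1)}$ slots. The exponent is independent of $\gamma$. In particular, a player never needs a slot from before its arrival.

For Property 5, note that $x_t\le V_j$ holds exactly when the preceding $V_j$ slots contain an origin followed by a test success.

## 4 Preliminaries

The *history* before a slot consists of all earlier arrivals and the coins belonging to earlier slots. Once the arrivals and doublings of a slot are fixed, its broadcasts are independent. By Property 1, a slot of contention $\chi$ satisfies the standard bounds
$$\chi4^{-\chi}\le\Pr[\text{success}]\le\min(1/2,\ \chi e^{1-\chi}), \tag{2}$$
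and a player with broadcast probability $p$ succeeds with probability at least $p4^{-\chi}$.

**Lemma 1.** *Let $X_1,X_2,\ldots\in[0,\Delta]$ be adapted random variables, and let $m_i$ be the mean of $X_i$ given the past. With probability at least $1-2e^{-z}$, all partial sums satisfy*
$$\sum X_i\le2\sum m_i+z\Delta\qquad\text{and}\qquad\sum m_i\le2\sum X_i+2z\Delta.$$

*Proof.* Scale so that $\Delta=1$. By convexity, $\exp\sum(X_i-2m_i)$ and $\exp\sum(m_i/2-X_i)$ are supermartingales. Apply the maximal inequality. ∎

We use two further tools.

**Counting.** Suppose that, for each $t\le N$, an event $E_t$ is determined by slot $t+\Delta$ and has probability at most $p$ given the history before $t-\Delta$. Then, with probability $1-N^{-\omega(1)}$, at most $2pN+O(\Delta\log^2N)$ of these events occur. To see this, apply Lemma 1 to each residue class modulo $2\Delta+1$.

**Covering.** Suppose each slot of a finite set is the right endpoint of a given interval. Then some disjoint subfamily of the intervals covers the set. To find it, repeatedly take the interval of the last uncovered slot.

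## 5 Analyzing Tokens and Stakes

Slot $t$ is *$\rho$-crowded* if, for some integer $r\ge\rho$, more than $200r$ players start in $(t-r,t]$. In this section fix slots $\sigma\le t$, condition on the history before $\sigma$, and count only players that arrive at $\sigma$ or later.

**Lemma 2.** *With probability at least $1-2^{-T_{j-1}}$, either $t$ is $T_{j-1}$-crowded or the base rates in generation $j$ at time $t$ sum to at most $4000$.*

*Proof.* Write $T=T_{j-1}$. For each player, let $\xi$ count its generation-$j$ slots with $\mu=1$, up to and including the one in which it spends its token. Whether $\mu=1$ is decided before $U$ is examined. We may therefore generate the variables $\xi$ in advance, as independent geometric variables of mean $T$. An armed player has age less than $T+2\xi$.

Suppose $t$ is not $T$-crowded. The number $m$ of players whose age at $t$ would lie in $[T,T_j)$ is at most $200T_j$. So unarmed players contribute at most $200$. The $i$-th youngest of the $m$ players has age at least $i/200$, so it is armed only if $i<200(T+2\xi)$.

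For fixed $m$, these events are independent and their probabilities sum to at most $600T$. By a Chernoff bound, at most $3600T$ occur, except with probability $2^{-3600T}$. Take a union bound over $m$. ∎

**Lemma 3.** *Fix an era with parameters $k,S,M$, and let $z\ge1$. With probability at least $1-2^{-zS}$, its raised stakes at time $t$ sum to at most $zK_1k$.*

*Proof.* By (1), holders of these stakes have age less than $4^{k^2}$. So at most $4^{k^2}$ windows of length $M$, none beginning before $\sigma$, can have supplied their evidence.

By (2), a slot of contention at least $5zCk$ succeeds with probability at most $S^{-5z}$. A window contains $S$ such successes with probability at most $M^SS^{-5zS}=S^{-zS}$. Hence, except with probability $2^{-zS}$, each relevant doubling of a stake $j$ is preceded within $M$ slots by a $j$-certificate of contention below $5zCk$. All stakes of the era with index at least $j$ are played in that slot.

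Let $Z_j$ be the sum of the raised stakes of index $j$ at time $t$. Take the latest doubling of any of them, and its certificate $s$. Since $P_j>M$, each of these stakes was already held at $s$ and has doubled at most once since. Thus $Z_j\le10zCk$.

Now let $i$ be the smallest index with $Z_i>0$, and let $s$ be its certificate. Then $t-s<T_{i+1}$. For $j\ge i+2b+2$, (1) gives $P_j\ge T_{i+1}$. Every stake of such an index that is raised at $t$ was therefore held at $s$ and has doubled at most once since. These stakes together sum to at most $10zCk$. Adding the other $2b+2$ indices proves the lemma. ∎

## 6 Analyzing Heavy Slots

Let $\Lambda_t$ be the total weight in slot $t$. The slot is *heavy* if $\Lambda_t\ge1$ and *light* otherwise.

**Lemma 4.** *Let $K$ be a sufficiently large constant, and let $N=Kn$. If at most $n$ players arrive, then with probability $1-N^{-\omega(1)}$ at most $10^{-5}N$ of the first $N$ slots are heavy.*

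*Proof.* Pair each unsuccessful slot $t$ that has $d_t$ odd with slot $t+1$. At most $n+1$ slots remain unpaired. Discard a pair if $|\Lambda_{t+1}-\Lambda_t|>1/2$. By Property 3, this removes $O(n)$ pairs. Also discard pairs containing any of the following slots.

- A $1$-crowded slot, or a slot at most $D_1$ after a start. There are $O(n)$ of these, by covering.
- A test slot of any era. There are at most $2N/h_1$.
- A slot where the conclusion of Lemma 2, or of Lemma 3 with $z=1$, fails for the full population in some generation or era.

To count the last kind, take $\sigma=t-T_j$ in Lemma 2 and $\sigma=t-4^{k^2}$ in Lemma 3. This includes every relevant player. If $T_{j-1}$, respectively $S$, is at least $\log^2N$, a union bound excludes all failures. Otherwise $t-\sigma=N^{o(1)}$ and the counting bound applies. Since $T_0$ is large, the last two kinds total at most $10^{-7}N$ slots.

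In a remaining slot, generations up to $j$ have total weight at most $(3\cdot4000+K_1B)j=K_2j$. Hence, for every $z\ge1$,
$$\text{the generations with }D_g<z\text{ have total weight at most }\tfrac1{16}\log z. \tag{3}$$
Moreover, players with multiplier $1/L_g$ contribute at most $\sum_gK_2g/L_g\le1$ to the contention.

Consider a remaining pair $(t,t+1)$ that contains a heavy slot. Then $\chi_t=\Lambda_t\ge1/2$.

*Case 1: $\Lambda_t\le1+\frac14\log y_t$.* By (2), slot $t$ succeeds with probability $\Omega(y_t^{-1/2})$. The values $y_s$ at successes with $d_s$ odd sum to $O(N)$. By Cauchy–Schwarz, their square roots sum to $O(\sqrt{nN})$. Apply Lemma 1 to $\sqrt{y_t}$ times the success indicator, over the slots with $d_t$ odd and $1/2\le\chi_t\le1+\frac14\log y_t$. It shows that there are $O(\sqrt{nN}+\sqrt N\log^2N)$ such pairs.

*Case 2: $1+\frac14\log y_t<\Lambda_t\le100\log y_t$.* Here $\Lambda_{t+1}\ge\frac14\log y_{t+1}$, so (3) gives
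$$3/16\le\chi_{t+1}\le102+\tfrac1{16}\log d_{t+1}.$$
Slot $t+1$ therefore succeeds with probability $\Omega(d_{t+1}^{-1/2})$. The values $d_s$ at successes sum to at most $N$, so the bound of Case 1 holds again.

*Case 3: $\Lambda_t>100\log y_t$.* By (3), the players with $D_g\ge y_t$ have weight at least $99\log y_t$. Let $s$ be the last success before $t$ with $d_s$ odd. Since $t-s<y_t$, these players had started by $s$. Property 2 gives $\chi_s\ge40\log y_t\ge40$.

Charge the pair to $s$. A success receives at most $\min(2^{\chi_s/40},D)$ charges, where $D=2^{O(\sqrt{\log N})}$ bounds every $D_g$ in use. For $\chi\ge40$ we have $2^{\chi/40}\chi e^{1-\chi}<10^{-14}$. By Lemma 1, there are at most $10^{-13}N$ such pairs.

In total, at most $10^{-6}N+O(n+\sqrt{nN})+o(N)$ slots are heavy. The implied constant is independent of $K$, so the lemma follows. ∎

## 7 Analyzing Long Stays

The *cost* of a slot is its number of arrivals, plus one if it is heavy. Let $W$ be a power of two. Slot $\sigma$ is *$W$-bad* if some player $u$ stays for at least $W$ slots, and the interval $Y$ of its first $W$ slots satisfies three conditions:

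- $Y\subseteq[\sigma,\sigma+8W)$;
- everyone present during $Y$ arrived at $\sigma$ or later;
- the total cost from $\sigma$ to the end of $Y$ is at most $W/1000$.

**Lemma 5.** *There is a constant $W_0$ such that, for $W\ge W_0$ and any history before $\sigma$, slot $\sigma$ is $W$-bad with probability at most $W^{-a/4}$.*

*Proof.* Fix $i\le W$, and let $u$ be the $i$-th player to arrive from $\sigma$ on. We bound the probability that $u$ satisfies the definition. Renumber time so that $u$ arrives in slot $1$. Ignore players from before $\sigma$, also when counting starts.

Let $G$ be the generation containing age $8W$, and put $\kappa=\kappa_G$ and $L=L_G$. Everyone present during $Y$ is in generation at most $G$. Since $\log W\le\kappa^2$, we may exclude $W^{O(1)}$ events of probability $2^{-\Omega(\kappa^3)}$ each. All claims below hold outside such events.

Choose $\tau\in\{W/2,W\}$ so that $[\tau/4,\tau)$ lies in a single generation of $u$, say $g^*+1$. Call $g\le g^*$ *late* if $T_{g-1}\ge\sqrt{8W}$. Then $g^*$ is late, and every late $g$ has $\kappa_g\ge\kappa/2$. Put $\tau_{g^*}=\tau$, and $\tau_g=T_{g+1}$ for $g<g^*$. A late $g$ is *ready* if $[\tau_g/4,\tau_g)$ contains at most $\tau_g/100$ heavy slots. By the cost condition, $g^*$ is ready.

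Let $F_t$ be the sum of $1/\text{age}$ over the started players present. By Property 1,
$$F_t/L^2\le\chi_t\le L^3F_t,\qquad\Lambda_t\le L^3F_t.$$
A slot is *loud* if $F_t\ge L^{-a}$ and *quiet* otherwise. Heavy slots are loud.

When a late $g$ is fixed, we omit it from $h_g,k_g,S_g,V_g,M_g$. Test slots, certificates, and evidence then refer to $g$. A test slot is *lively* if $F_t\ge L^{-a-1}$, and *moderate* if also $\chi_t\le10^5k$. By (2) and $\kappa\le2k$, a moderate slot succeeds with probability at least $S^{-1/3}$.

**Claim 1.** *Suppose $t\in Y$ is not $h$-crowded, and the raised stakes played at $t$ from the era of $g$ or later eras sum to at most $4k$. Then $\chi_t\le10^5k$.*

*Proof.* First consider generations with $L_j^5\le\kappa$. At most $200h$ started players have age at most $h$. The others in these generations contribute at most $\sum_j200L_j^3\le400\kappa^{3/5}$.

For the remaining generations, $T_{j-1}\ge\kappa^3\ge h$, and Lemmas 2 and 3 fail with probability at most $2^{-\kappa^3}$. Their base rates and unraised stakes contribute at most $5\cdot4000G\le20000\kappa$. Through the weights, raised stakes contribute at most $K_1B$ per era, or $O(\log\kappa)$ in total. Played raised stakes from earlier eras contribute at most $2K_1k/B\le k$. Adding these bounds proves the claim. ∎

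**Claim 2.** *Let $g$ be ready, and let $J=[T_{g-1},\tau_g/2)$. At most $T_gL^{-a-7}$ slots of $J$ are moderate. The intervals $(s-V,s]$, over certificates $s\in J$, cover at most $T_gL^{-a-7}$ slots.*

*Proof.* At least $\tau_g/5$ slots of $[\tau_g/2,\tau_g)$ are light, have $d_t$ odd, and are not test slots of any era in use. If $u$ had $v_g=1/T_{g-1}$ by the end of $J$, it would succeed in each with probability at least $1/(4\kappa T_{g-1})$. These probabilities sum to at least $L_g/(20\kappa)\ge\kappa^3$. So we may assume its stake stays below this cap during $J$.

The stake doubles at most $2\kappa$ times. Once eligible, it doubles within $\kappa^3P_g$ evidence slots. Hence $J$ has at most $(2\kappa+1)(\kappa^3+1)P_g\le T_gL^{-a-9}$ evidence slots.

Divide time into blocks of length $M/2$. The blocks meeting $J$ have total length at most $LT_g$. Call a block *rich* if it contains at least $S$ certificates. Every slot of the next block then has evidence, so the rich blocks meeting $J$ have total length at most $T_gL^{-a-8}$. The intervals in the claim therefore cover at most
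$$2T_gL^{-a-8}+LT_g\cdot2SV/M\le T_gL^{-a-7}$$
slots.

By (2), we may assume that every $2^{3h}$ consecutive slots of $Y$ contain $h$ consecutive failures. Each success $s$ in these blocks then has an origin in $[s-2^{3h},s]$. If $s_1<s_2<s_3$ are consecutive test successes, it follows that $x_{s_3}\le s_3-s_1+2^{3h}$. Thus $s_3$ is a certificate unless $s_3-s_1>V/2$.

A block that is not rich consequently has at most $S+2+2M/V\le3M/S$ test successes. By Lemma 1, it has at most $M/\sqrt S$ moderate slots. The number of moderate slots in $J$ is at most $T_gL^{-a-8}+2LT_g/\sqrt S\le T_gL^{-a-7}$. ∎

**Claim 3.** *The interval $[\tau/4,\tau/2)$ contains a quiet slot.*

*Proof.* Suppose not, and take $g=g^*$. The interval has at least $W/(16h)-1$ test slots, all lively. At most $W/(1000h)$ of them have no light slot among the preceding $h$ slots. By covering and the cost condition, at most $W/(1000h)$ are $h$-crowded.

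Consider any other one. At the nearby light slot, all stakes summed to less than $\kappa$. Stakes from the era of $g$ or later have $P_j>h$, so the raised ones now sum to at most $2\kappa\le4k$. By Claim 1, the test slot is moderate. This gives at least $W/(20h)\ge T_g/L$ moderate slots, contradicting Claim 2. ∎

**Claim 4.** *If $g$ is ready and $t^*\in[\tau_g/4,\tau_g/2)$ is quiet, then $[T_{g-1},t^*]$ contains fewer than $T_gL^{-a}$ loud slots.*

*Proof.* Suppose otherwise. Call a player *old* if its age is at least $T_{g-1}$. If the old players contribute at least $L^{-3}$ to some $F_t$, then the next $T_{g-1}/(2L^3)\ge T_gL^{-a}$ slots are loud. Indeed, departures remove at most half of this contribution, and ages at most double.

Let $I$ be the part of $[T_{g-1},t^*]$ after the last such $t$, or the whole interval if there is none. Since $t^*$ is quiet, $I$ contains at least $T_gL^{-a}$ loud slots in either case. Throughout $I$, old players contribute less than $1$ to the contention. They include all holders of stakes with index at least $g$.

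Let $Q$ be the set of lively test slots in $I$.

*The set $Q$ is large.* Scan $I$, beginning a trial of $2h$ slots at each loud slot that is not already in a trial. With conditional probability at least $2^{-2h}\ge L^{-2}$, a trial has no success. In that case $F$ falls by a factor of at most $L$ during the trial, so it contains a lively test slot. Lemma 1, with a union bound over the left endpoint of $I$, gives
$$|Q|\ge T_gL^{-a-3}. \tag{4}$$

*At most $|Q|/5$ slots of $Q$ are $h$-crowded.* Call $t$ *backlogged* if at least $2r$ players start in $(t-r,t]$ for some $r\ge1$. At least $r$ of them are still present, so $F_t\ge r/(T_0+r)$ and $t$ is loud. If $t$ is $h$-crowded with witness $r$, then all of $[t,t+99r]$ is backlogged.

Take a maximal run of backlogged slots in $I$ that contains an $h$-crowded slot, and let $m\ge99h$ be its length. The next slot is not backlogged, because $t^*$ is quiet. The $2m$ slots ending there contain all witness intervals from the run, but fewer than $4m$ starts.

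By covering, the crowded slots of the run lie in disjoint intervals of length at least $h$ and total length at most $m/50$. These contain at most $m/(25h)$ test slots. The run contains at least $m/(3h)$ test slots, all in $Q$. Summing over runs gives the bound.

*Few slots are blocked by younger stakes.* Call $t\in Q$ *blocked* if the stakes played at $t$ that belong to the era of $g$ and have index below $g$ sum to at least $1$. A blocked slot has $x_t\le V/8$.

Cut $I$ into segments, ending a segment at each test success. By Claim 2, segments ending in certificates have total length at most $T_gL^{-a-7}$. A final unfinished segment has at most $V$ blocked slots.

In any other segment with a blocked slot, let $t$ be the last one and put $x=x_t\ge2h$. The segment has at most $x/h$ blocked slots. It does not end in a certificate, so it includes the next $7x$ slots. These contain at least $3x/h$ test slots.

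Each player contributing a blocking stake at $t$ has age at least $28x$ and contributes at most $1/(14x)$, because $T_{j-1}\ge28V_j$. During the next $7x$ slots, players responsible for a total stake of at least $1/2$ therefore remain. Hence $F\ge1/(4L^3)$ there, and all those test slots belong to $Q$. Altogether, at most $|Q|/3+T_gL^{-a-7}+V$ slots are blocked.

By Claim 1, a slot of $Q$ that is neither $h$-crowded nor blocked is moderate. Claim 2 now gives
$$|Q|\le|Q|/5+|Q|/3+2T_gL^{-a-7}+V,$$
which contradicts (4). ∎

Claims 3 and 4 show that generation $g^*$ of $u$ has fewer than $T_{g^*}L^{-a}$ loud slots. Suppose generation $g$ has fewer than $T_gL^{-a}$ loud slots and $g-1$ is late. Then $g-1$ is ready and $[T_g/4,T_g/2)$ has a quiet slot, so Claim 4 applies to $g-1$. By downward induction, every late generation $g$ has fewer than $T_gL^{-a}$ loud slots.

To survive generation $g$, player $u$ must either keep its token or collide. Given the past, the probability that it survives and the generation has so few loud slots is at most
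$$e^{-L_g/4}+\frac{L^3}{T_g}\left(T_gL^{-a}+T_gL^{3-a}\right)\le L_g^{7-a}.$$
The three terms account for keeping the token, broadcasting in one of the first $T_gL^{-a}$ loud slots, and colliding in a quiet slot.

The product of $L_g$ over late $g$ is at least $W/(2L^2\sqrt{8W})\ge W^{1/3}$. Thus $u$ satisfies the definition with probability at most $W^{-(a-7)/3}+W^{-\omega(1)}$. A union bound over $i\le W$ proves the lemma. ∎

## 8 Analyzing Throughput

**Theorem 6.** *If an adaptive adversary injects at most $n$ players, then with probability $1-O(n^{-c})$ there are $O(n)$ active slots.*

*Proof.* By Property 5, deleting inactive slots changes no player's behavior. We may therefore assume that there is no inactive slot before the last arrival. It suffices to find an inactive slot among the first $N=Kn$, for a large constant $K$.

By Lemma 4, these slots have total cost at most $2\cdot10^{-5}N$. Call $t$ *paid* if some interval $(t-r,t]$ costs more than $r/8000$. By covering, at most $0.16N$ slots are paid. At most $2W_0n$ slots lie less than $2W_0$ after an arrival.

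Let $t$ be any other active slot. Take the largest power of two $W$ for which some player $u$ is present throughout $[t-2W,t-W]$. It exists and is at least $W_0$. By maximality, $u$ arrived after $t-4W$, and everyone present since then arrived after $t-8W$. As $t$ is unpaid, slot $\max(1,t-8W+1)$ is $W$-bad. Each $W$-bad slot accounts for at most $8W$ choices of $t$.

By Lemma 5, with probability $1-O(N^{1-a/12})$ no slot is $W$-bad for any $W>N^{1/3}$. For smaller $W$, the counting bound shows that the number of choices of $t$ is at most
$$\sum_{W_0\le W\le N^{1/3}}8W\left(2NW^{-a/4}+O(W\log^2N)\right)\le N/10+o(N),$$
where the sum is over powers of two. For large $K$, fewer than $N$ of the first $N$ slots are active. ∎

## 9 Analyzing Energy Efficiency

**Theorem 7.** *Fix $\varepsilon>0$ and take $\gamma$ small enough. If at most $n$ players arrive, the following hold with probability $1-O(n^{-c})$.*

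- *For $\alpha=0$, there are $O(n\log\log n)$ broadcasts, and each player makes $O(n^\varepsilon)$ accesses.*
- *For $0<\alpha\le1/2$, there are $O(n\log^\alpha n)$ broadcasts, and each player makes $2^{O(\log^{1-\alpha}n)}$ accesses.*

*Proof.* As in Theorem 6, assume that the execution ends within $N=Kn$ slots. Let $G$ be the generation containing age $N$. The recurrence for $T_g$ gives $G=O(\log\log n)$ for $\alpha=0$, and $G=O(\log^\alpha n)$ otherwise.

*Broadcasts.* By Lemma 1, applied to individual broadcast decisions, it suffices to prove $\sum_t\chi_t=O(nG)$.

A player's base rates in generation $j$ sum to at most $1+2\xi/T_{j-1}$, with $\xi$ as in Lemma 2. These bounds are independent and have uniformly exponential tails. Hence base rates and unraised stakes contribute $O(nG)$, except with probability $e^{-\Omega(n)}$.

Fix an era, and let $Z_t$ be its total raised stake at time $t$. It contributes at most $Z_t/h$ in every slot, and a further $Z_t$ in at most $N/h$ test slots. Its total contribution is thus at most
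$$2K_1BN+2K_1k\sum_{z\ge1}\bigl|\{t\le N:Z_t>zK_1k\}\bigr|.$$
By Lemma 3, we may assume that all terms with $zS\ge\log^2N$ vanish. For the other terms $4^{k^2}=N^{o(1)}$, so the counting bound gives at most $2N2^{-zS}+N^{o(1)}$ slots. Each era therefore contributes $O(N)$, and there are at most $G$ eras.

*Accesses.* A player draws its coins in advance. In generation $g$, it needs channel information for a slot only if $U<L_g^3/T_g$ or a doubling coin comes up heads. Before each such slot it listens to the $L_g^{O(1)}$ slots required by Property 5. Otherwise it sleeps. This changes none of its broadcasts.

The expected number of such slots in generation $g$ is $L_g^{O(1)}$. By Chernoff and union bounds, every player makes at most $L_G^{O(1)}\log^2N$ accesses. The exponent is independent of $\gamma$, and $\log L_G\le f(\log N)+1$. Both bounds follow. ∎

## 10 The Cost of Missing Collision Detection

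Now consider an arbitrary protocol. Call a player's private randomness its *tape*. Its *deaf run* is its behavior when every access reports failure. Let $\mathcal S\subseteq\mathcal A$ be the sets of ages at which it broadcasts and accesses in that run. Write $\mathcal S_T$ and $\mathcal A_T$ for their restrictions to $[1,T]$. Let $i$ be the least age with $q:=\Pr[i\in\mathcal S]>0$. Constants may depend on the protocol.

**Lemma 8.** *Let $T=\lfloor\sqrt n\rfloor$. With probability $1-o(1)$, an oblivious adversary with at most $n$ players can force at least $\frac n4\mathbb E|\mathcal S_T|$ broadcasts and $\frac n4\mathbb E|\mathcal A_T|$ accesses.*

*Proof.* Inject $\lfloor n/2\rfloor$ players in slot $1$, and a further $\lfloor n/(2T)\rfloor$ in each of the first $T$ slots. With probability $1-o(1)$, every slot of $[i,T]$ has at least two deaf-run broadcasters, so there is no success through slot $T$. The initial players then follow independent deaf runs. Their counts are bounded by $T$ and have mean at least $q$, so Chebyshev's inequality finishes the proof. ∎

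### 10.1 Broadcasts

**Theorem 9.** *Suppose that, for all large $n$ and every oblivious adversary with at most $n$ players, a protocol uses at most $Kn$ active slots with probability at least $1/2$. Then some such adversary forces $\Omega(n\log\log n)$ broadcasts with probability $1-o(1)$.*

*Proof.* Let $\pi$ be the probability that two independent tapes have the same $\mathcal S_x$. Two such players, arriving together on an empty channel, stay for $x$ slots. Take $n=\lfloor(x-1)/K\rfloor$ and inject $\lfloor n/2\rfloor$ pairs, $x$ slots apart. If some pair agrees, then it or an earlier pair stays for $x>Kn$ slots. Hence $(1-\pi)^{\lfloor n/2\rfloor}\ge1/2$, so $\pi=O(1/x)$. Each value of $\mathcal S_x$ therefore has probability $O(x^{-1/2})$.

For a finite set $A$ of positive integers, put $\nu(A)=\prod_{r\in A}(2r)^{-2}$. Then $\sum_A\nu(A)=\prod_r(1+(2r)^{-2})\le2$. At most $2x^{1/4}$ sets have $\nu(A)\ge x^{-1/4}$, and $\mathcal S_x$ is one of them with probability $o(1)$. For large $x$, it follows that
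$$\mathbb E\sum_{r\in\mathcal S_x}\frac{\log 2r}{\log x}\ge\frac1{16}.$$
Sum this over all large $x=2^{2^j}\le T$. A fixed $r$ receives total coefficient at most $4$. Thus $\mathbb E|\mathcal S_T|=\Omega(\log\log T)$, and Lemma 8 applies. ∎

### 10.2 Accesses

**Theorem 10.** *Fix $K,c>0$. No protocol satisfies both of the following for all large $n$ and every adaptive adversary with at most $n$ players.*

1. *With probability at least $1-n^{-c}$, there are at most $Kn$ active slots.*
2. *With probability at least $1/2$, there are at most $n\,2^{(\log n)^{0.38}}$ accesses.*

The adversary needs to know only which past slots were empty, successful, or collisions.

Assume that such a protocol exists, and put $\ell_T=2^{2(\log T)^{0.38}}$. Call a tape *$T$-cheap* if $|\mathcal A_T|\le\ell_T$. For large $T$, Lemma 8 and Markov's inequality show that a tape is $T$-cheap with probability at least $1/2$. We first show that cheap tapes must broadcast rarely.

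**Lemma 11.** *For some $s_T=O(\log\ell_T)$, a tape is $T$-cheap and has $|\mathcal S_T|\le s_T$ with probability at least $1/4$.*

*Proof.* Put $\ell=\ell_T$, $N=T^2$, $\epsilon=1/(20K)$, $\theta=\ell^{-8}$, and
$$\lambda=\epsilon\,\mathbb E\bigl[|\mathcal S_T|\cdot\mathbf 1_{\text{cheap}}\bigr].$$
By Markov's inequality, it suffices to prove $\lambda<100\log\ell$. Suppose otherwise.

*The adversary.* In each of $N$ slots, inject a Poisson number of players with mean $\epsilon$. View a player as a point (arrival slot, tape), and call Poisson intensity *mass*. For $t\ge T$, the cheap points of this stream that have age at most $T$ and broadcast at $t$ in their deaf runs have mass $\lambda$. A non-collision slot *spoils* such a point if its deaf run accesses that slot.

For $i\le t\le N$, the adversary *repairs* $t$ if $t<T$, or if slots up to $t-i$ have spoiled more than half of this mass. To do so, it injects an additional Poisson number of players, of mean $\lambda/q$, in slot $t-i+1$.

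One slot spoils mass at most $\ell^2$, summed over $t$. So if $X$ is the number of non-collision slots, the expected number of players is at most
$$\epsilon N+(T\ell+2\ell^2\,\mathbb EX)/q. \tag{5}$$

*Collision probabilities.* Fix a history of slot outcomes (empty, success, collision). This fixes the intensities. Let $Z_t$ be the set of points that, under this history, broadcast at $t$ and made all their earlier broadcasts in collision slots. Let $m_t$ be its mass. The history occurs exactly when each $Z_t$ contains zero, one, or at least two points, as prescribed.

If $s<t$ is not a collision, then $Z_s$ and $Z_t$ are disjoint. Hence the history has probability at most
$$\prod_{t\text{ successful}}m_te^{-m_t}. \tag{6}$$
Also, given the points outside $Z_t$, the history before $t$ is an increasing event in the points of $Z_t$. Increasing events of a Poisson process are positively correlated (the Harris–FKG inequality [10, Theorem 20.4]). Therefore
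$$\Pr[t\text{ is a collision}\mid\text{earlier outcomes}]\ge1-(1+m_t)e^{-m_t}. \tag{7}$$

Call $t$ *bad* if it is a success, or is empty with $m_t\ge1$. Slot $0$ is also bad. The *level* of a slot is the number of slots strictly between it and the preceding bad slot.

A slot of level at least $i$ has $m_t\ge\lambda/2-i$. Indeed, the unspoiled or repair points have mass at least $\lambda/2$ and hear no success, and each intervening empty slot removes mass less than $1$. By (7), such a slot is a collision with conditional probability at least $1-\theta$.

*Bad slots are rare.* Let $N_j$ be the expected number of slots of level $j$. This sequence is nonincreasing. Every run reaching level $i$, except the last, ends in a bad slot of level at least $i$. Thus $N_i\le\theta N+1$.

Suppose $N_0\ge\sqrt\theta N$. By the chain rule, the outcome history has entropy
$$H\le2iN_0+O(\sqrt\theta N)=O(N_0).$$
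For $0<\zeta<1$, (6) bounds the expected number of successes with $m_t<\zeta$ by $H/\log(1/\zeta)$. Any other slot with $m_t<\zeta$ is not bad. By (7), a slot with $m_t\ge\zeta$ is a collision with probability at least $\zeta^2/6$. Consequently
$$N_{j+1}\ge\frac{\zeta^2}{6}\left(N_j-\frac{H}{\log(1/\zeta)}\right)-1.$$
If $N_j=\Omega(N_0)$, a sufficiently small constant $\zeta$ gives $N_{j+1}=\Omega(N_0)$. After $i$ steps we obtain $N_i=\Omega(\sqrt\theta N)$, a contradiction.

So $N_0<\sqrt\theta N$, and $\mathbb EX\le iN_0+\theta N=O(N/\ell^4)$. By (5) and Markov's inequality, with probability at least $1/2$ there are at most $8\epsilon N$ players and at least $N/2$ active slots. Stopping the adversary at $\lfloor8\epsilon N\rfloor$ players contradicts condition 1. ∎

*Proof of Theorem 10.* Call the tapes in Lemma 11 *$T$-frugal*. Take $T$ large, and put $\ell=\ell_T$ and $x=\lceil2^{(\log T)^{0.615}}\rceil$. Then
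$$s_x\log\ell=O((\log T)^{0.6137})=o(\log x),\qquad s_T\log x=o(\log T).$$

*Pairs that collide and leave unnoticed.* Condition on a tape being $x$-frugal, and reveal $\mathcal S_x$ in increasing order. While some value of the next element, possibly "none", has conditional probability at least $\ell^{-3}$, condition on that value. This ends with an event $E$ of probability at least $\frac14\ell^{-3(s_x+1)}=x^{-o(1)}$.

The process cannot end by fixing "none". Otherwise two players would stay for $x$ slots with probability $x^{-o(1)}$, contrary to condition 1. It fixes at least one element, because condition 1 makes a lone player broadcast within constant time with probability at least $7/8$.

Thus tapes in $E$ share a nonempty sequence of initial broadcasts. Call the next broadcast the *exit*. Given $E$, each possible exit, including "none", has probability below $\ell^{-3}$.

*The adversary.* Let $\delta=\ell^{-3}$ and $n=\lceil20\delta T\rceil$. In each slot of $[1,3T]$, independently inject a pair with probability $\delta$. Inject one more player $u$ at a uniform time in $(T,2T]$. Never exceed $n$ players.

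We describe outcomes in which $u$ stays for $T$ slots. Give $u$ a $T$-frugal tape. For each of its deaf-run broadcasts up to age $T$, require a pair with both tapes in $E$, timed so that the pair's first broadcast coincides with it. Call these players and $u$ the *foreground*.

Their deaf runs, through age $T$ for $u$ and age $x$ for the others, have at most $\ell^2$ arrival and access slots in total. With conditional probability at least $1-2s_T(\ell^2+1)/\ell^3\ge1/2$, every exit exists and is accessed by no other foreground player.

Fix such a foreground relative to the arrival of $u$. Sample the random pairs independently and run them by themselves as the *background*. With probability $1-o(1)$, the background has at most $12\delta T$ players and $Kn$ active slots. Over the arrival time of $u$, the chance that a foreground arrival or access falls in one of these active slots is at most $\ell^2Kn/T=o(1)$.

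When none does, the background has no arrival in a required slot. Inserting the required pairs is then injective. It multiplies the probability by at least $(\delta\Pr[E]^2)^{s_T}=T^{-o(1)}$. So these outcomes have total probability $T^{-o(1)}$.

By induction over slots, the foreground and background never affect each other. No foreground player hears another's success. Each pair collides until its exits, and every broadcast of $u$ collides with a pair. Hence $u$ stays for $T>Kn$ slots with probability $T^{-o(1)}$. Since $n=T^{1-o(1)}$, this contradicts condition 1. ∎
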